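\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\td}{\mathsf{td}}
\newcommand{\NEO}{\mathsf{NEO}_2[\mathsf{FRec}]}
\newcommand{\NEOK}{\NEO{+}\mathsf{K}}
\newcommand{\NEOACK}{\NEO{+}\mathsf{ACK}}
\newcommand{\conn}{\mathsf{conn}}
\newcommand{\acy}{\mathsf{acy}}
\newcommand{\clique}{\mathsf{clique}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tr}{\operatorname{tr}}

\title{The Logic-based Meta-Theorem for Treedepth:\\
A Short Proof by Exponential Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bergougnoux, Chekan and Stamoulis [\textit{SODA 2026}] proved that every problem
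expressible in the neighborhood operator logic $\NEOACK$ has a randomized
algorithm with running time $2^{O(\td)}n^{O(1)}$ and polynomial space, given an
elimination tree of depth $\td$. Without acyclicity and connectivity
constraints, their algorithm is deterministic and uses space $O(\td\log n)$.

We give a short, elementary proof of both statements. The indicator of an
ultimately periodic set of integers is the constant term of a short sum of
geometric sequences. Substituting this sum for every test made by a formula turns
the number of its models into a weighted count of vertex colorings, which plain
branching evaluates. Clique, connectivity and acyclicity constraints are then
handled by rewriting the formula, with no change to the counting algorithm. The
proof also improves the dependence on the formula and, in the absence of
connectivity and acyclicity constraints, counts models exactly.
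\end{abstract}

\section{Introduction}

Dynamic programming solves many NP-hard problems in time single exponential in
the treewidth, but its tables take exponential space. Treedepth often allows one
to dispense with the tables. For $3$-\textsc{Coloring} this is immediate: color
the root of an elimination tree in every way and treat its subtrees
independently. For \textsc{Dominating Set}, \textsc{Steiner Tree} and
\textsc{Hamiltonian Cycle}, the subtrees have to cooperate, and algebraic
arguments were developed to separate them~\cite{FY17,PW18,HK20,NPSW23}.
Bergougnoux, Chekan and Stamoulis~\cite{BCS26} unified these results in one
meta-theorem. Its proof is long, which prompts the following question.
\begin{quote}
Can the whole meta-theorem be reduced to the branching algorithm for colorings?
\end{quote}
We show that it can, by one identity and the distributive law.

\paragraph{Neighborhood operator logics.}
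For a graph $G$ and sets $\sigma\subseteq\N$, $U\subseteq V(G)$ and
$F\subseteq E(G)$, put
\[
N^\sigma(U,F)=\bigl\{v\in V(G) : |\{u\in U: uv\in F\}|\in\sigma\bigr\}.
\]
The set $\sigma$ is \emph{finitely recognizable} if there are $d\ge0$ and $p\ge1$
such that $c\in\sigma\Leftrightarrow c+p\in\sigma$ for all $c\ge d$. The least
such values are written $d(\sigma)$ and $p(\sigma)$. The logic $\NEO$ adds to
fully existential $\mathsf{MSO}_2$ the operators $N^\sigma$ for such $\sigma$,
Boolean operations on sets, comparisons of sets, and \emph{size measurements}
such as $|X|\le a$. The suffixes $\mathsf A$, $\mathsf C$ and $\mathsf K$ add
acyclicity, connectivity and clique constraints. Section~\ref{sec:logic} has the
full definition.

\paragraph{Our results.}
Let $p_\phi$ be the least common multiple of the values $p(\sigma)$ in a formula
$\phi$, and let $d_\phi$ be the largest value $d(\sigma)$. As
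in~\cite[Section~5.1]{BCS26}, we raise $d_\phi$ to $2$ if it is smaller. In both
theorems, the input consists of a formula $\phi$ with $\ell$ size measurements,
an $n$-vertex graph $G$, and an elimination tree of $G$ of depth at most $\td$.

\begin{theorem}\label{thm:K}
For $\phi\in\NEOK$, one can decide $G\models\phi$ deterministically in time
$(d_\phi p_\phi)^{O(|\phi|\cdot\td)}\cdot n^{2\ell+O(1)}$ and space
$O\bigl(\td\cdot|\phi|\cdot(\log n+\log|\phi|+\log d_\phi+\log p_\phi)\bigr)$.
\end{theorem}

\begin{theorem}\label{thm:ACK}
For $\phi\in\NEOACK$, a Monte Carlo algorithm decides $G\models\phi$ in time
$(d_\phi p_\phi)^{O(|\phi|\cdot\td)}\cdot n^{2\ell+O(1)}$ and space polynomial in
$n+|\phi|+d_\phi+p_\phi$. It rejects every no-instance and accepts every
yes-instance with probability at least $1/2$.
\end{theorem}

These are the two main theorems of~\cite{BCS26}, with slightly better bounds. The
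running times there have a further factor $2^{O(p_\phi)}$, and the first space
bound has $|\phi|^2$ and $p_\phi$ where ours has $|\phi|$ and $\log p_\phi$. Our
proof also counts the models of $\NEOK$ formulas (Section~\ref{sec:clique}),
which answers a question from the conclusions of~\cite{BCS26}.

\paragraph{Algorithmic meta-theorems and related techniques.}
The logic of~\cite{BCS26} descends from the logics of Pilipczuk~\cite{P11} for
treewidth and of Bergougnoux, Dreier and Jaffke~\cite{BDJ23} for mim-width. Later
work on treedepth gives a faster algorithm for \textsc{Hamiltonian
Cycle}~\cite{K26} and a meta-theorem for a different logic~\cite{DGGGW26}. We
know of no earlier proof of the meta-theorem other than the original one.

That proof counts partial solutions in an auxiliary digraph with $d_\phi$ copies
of each vertex. It combines two inclusion-exclusion arguments, a filter on total
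degrees and a discrete Fourier transform, and verifies leaf, forget and join
equalities for the resulting polynomials. The recursion is then modified for
cliques (cover products), for connectivity (weighted cuts) and for acyclicity (a
universal vertex and two more formal variables). We instead apply a single
transformation to the global count before any recursion starts, so there are no
partial solutions to define or combine. The only external results we need are the
Isolation Lemma and elementary number theory. In particular, we need neither
primes in arithmetic progressions nor Chinese remaindering in logarithmic space.

The individual tools are known. The recursion is the standard one for colorings
and goes back at least to Freuder and Quinn~\cite{FQ85}. Saving space by
transforms is due to Lokshtanov and Nederlof~\cite{LN10} and, for treedepth, to
F\"urer and Yu~\cite{FY17}. Roots of unity already handle periods
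in~\cite{BCS26}. Our variable $x$ is the usual device of border rank~\cite{B80},
and is related to the degree filters of~\cite{vR20,BCS26}. Writing a symmetric
constraint as a sum of powers is familiar from holographic algorithms~\cite{V08}.
We extract coefficients by Kane's method~\cite{Kane10}, which Pilipczuk and
Wrochna~\cite{PW18} applied to treedepth. Connectivity is treated by
Cut\&Count~\cite{CNPPRW22}, as in~\cite{HK20,BCS26}.

\paragraph{Organization of the paper.}
Section~\ref{sec:overview} shows the idea on an example.
Sections~\ref{sec:prelim} and~\ref{sec:logic} collect the tools and define the
logic. Section~\ref{sec:poly} contains the main argument, and
Section~\ref{sec:mc} turns it into an algorithm. Section~\ref{sec:ext} derives
the two theorems, and Section~\ref{sec:concl} concludes.

\section{Technical Overview}\label{sec:overview}

Let $\sigma=\{1\}\cup\{2,4,6,\dots\}$, and suppose we want to count the edge sets
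$Y$ with $N^\sigma(V(G),Y)=V(G)$, that is, with all degrees in $\sigma$. Consider
\[
\cE(c)=\frac{1+(-1)^c}{2}-\frac{x^c+(-x)^c}{2}+\frac{x^c-(-x)^c}{2x}.
\]
This equals $1-x^c$ for even $c$ and $x^{c-1}$ for odd $c$. So it is a polynomial
whose constant term is $1$ if $c\in\sigma$ and $0$ otherwise. It also has the form
$\sum_{\lambda\in\Lambda}\alpha(\lambda)\lambda^c$ with $\Lambda=\{\pm1,\pm x\}$.
The number we want is therefore the constant term of
\[
\sum_{Y\subseteq E(G)}\ \prod_{v}\cE(\deg_Y v)
=\sum_{(\lambda_v)\in\Lambda^{V(G)}}\ \prod_v\alpha(\lambda_v)
\prod_{uv\in E(G)}(1+\lambda_u\lambda_v).
\]
The right side is a weighted count of colorings with four colors. For any nonzero
value of $x$, branching along the elimination tree evaluates it with
$4^{\td}n^{O(1)}$ operations. Summing over all nonzero $x$ in a small prime field
gives the constant term, up to sign, modulo that prime.

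\paragraph{General case.}
The signs $\pm1$ become roots of unity. The color of a vertex records one
$\lambda$ for each neighborhood operator, as well as the set variables containing
the vertex. Comparisons and size measurements also test whether a count lies in
an ultimately periodic set, so the same identity applies to them, with one
$\lambda$ for the whole graph.

\section{Preliminaries}\label{sec:prelim}

We have $0\in\N$, and $[\,\cdot\,]$ is $1$ or $0$ according to whether the
enclosed statement holds. Throughout, $G=(V,E)$ is a simple graph on $n$ vertices
whose vertices and edges may carry colors. The input is read-only, and space
means bits of working memory. A set $\sigma$ is given by $d(\sigma)$, $p(\sigma)$
and its elements below $d(\sigma)+p(\sigma)$.

\subsection{Elimination trees and partition functions}

An \emph{elimination tree} of $G$ is a rooted tree $T$ on $V$ in which the ends of
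every edge of $G$ are \emph{comparable}, meaning that one is an ancestor of the
other. We fix such a tree, with at most $\td$ vertices on each root-to-leaf path,
and write $u\prec v$ if $u$ is a proper ancestor of $v$.

\begin{lemma}[folklore]\label{lem:branch}
Let $S$ be a finite set of \emph{states}, let $\F$ be a field, and let
$f_v\colon S\to\F$ for $v\in V$ and $g_{uv}\colon S^2\to\F$ for $u\prec v$ be
functions. The \emph{partition function}
\[
\cZ=\sum_{s\in S^V}\ \prod_{v}f_v(s_v)\prod_{u\prec v}g_{uv}(s_u,s_v)
\]
can be computed with $|S|^{\td}n^{O(1)}$ field operations and function
evaluations, while storing $O(\td)$ vertices, states and field elements.
\end{lemma}

\begin{proof}
Given states $s$ for the proper ancestors of $v$, define
\[
\cZ_v(s)=\sum_{s_v\in S}f_v(s_v)\prod_{u:\,u\prec v}g_{uv}(s_u,s_v)
\prod_{v'\text{ child of }v}\cZ_{v'}(s,s_v).
\]
Say that the factors $f_v$ and $g_{uv}$ belong to $v$. They depend only on the
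states of $v$ and its ancestors. By induction and distributivity, $\cZ_v(s)$ is
the sum, over all choices of states in the subtree of $v$, of the product of the
factors belonging to that subtree. At the root this is $\cZ$. The recursion meets
each vertex once for each choice of states on its path to the root. Each level
stores a state, a current child, a partial sum and a partial product.
\end{proof}

\subsection{Number theory and isolation}

We use the following standard facts.
\begin{enumerate}
\item[(F1)] For a prime $q$ and an integer $\nu$ with $|\nu|<q-1$, we have
$\sum_{y\in\F_q^*}y^\nu=-[\nu=0]$ in $\F_q$.
\item[(F2)] Let $\tr_M(\nu)$ be the sum of $\zeta^\nu$ over all primitive complex
$M$-th roots of unity $\zeta$. It equals the integer
$\sum_{e\mid\gcd(M,\nu)}e\,\mu(M/e)$, where $\mu$ is the M\"obius
function~\cite[Theorem~271]{HW}. Trial division computes it in time $M^{O(1)}$ and
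space $O(\log M)$ from $\nu\bmod M$.
\item[(F3)] There is a constant $C$ such that, for all $B\ge2$, the product of the
primes in $(B,CB]$ exceeds $2^B$. This follows at once from Chebyshev's estimate
$\sum_{q\le y}\log q=\Theta(y)$, where $q$ ranges over
primes~\cite[Theorem~414]{HW}.
\item[(F4)] (Isolation Lemma~\cite{MVV87}.) Give the elements of a finite set
$\Omega$ independent uniform weights from $\{1,\dots,2|\Omega|\}$. Any fixed
nonempty family of subsets of $\Omega$ then has a unique member of minimum total
weight with probability at least $1/2$.
\end{enumerate}

\section{Neighborhood Operator Logics}\label{sec:logic}

\paragraph{Syntax and semantics.}
We recall the definitions of~\cite{BCS26}. \emph{Edge terms} are built from edge
set variables, edge colors, $\emptyset$ and $\mathtt E$ (all edges) by $\cap$,
$\cup$, $\setminus$ and complement. \emph{Vertex terms} are built likewise from
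vertex set variables, vertex colors, $\emptyset$ and $\mathtt V$ (all vertices).
In addition, $N^\sigma(t,t')$ is a vertex term for every vertex term $t$, edge
term $t'$ and finitely recognizable $\sigma$. The term $N^\sigma(t)$ stands for
$N^\sigma(t,\mathtt E)$. The atoms of $\NEO$ are
\begin{itemize}
\item those of $\mathsf{MSO}_2$: equality, membership, colors and vertex-edge
incidence $\mathsf{inc}(u,e)$;
\item the comparisons $t=t'$, $t\subseteq t'$ and $t\supseteq t'$ between terms of
the same kind;
\item the size measurements $|t|=a$, $|t|\le a$ and $|t|\ge a$ for $a\in\N$.
\end{itemize}
Formulas are built with $\land$, $\lor$, negation of quantifier-free formulas, and
existential quantifiers over vertices, edges, vertex sets and edge sets. The
length $|\phi|$ counts each integer and each set $\sigma$ as one symbol.

The logic $\NEOK$ also has atoms $\clique(t)$ for vertex terms $t$. The logic
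$\NEOACK$ further has $\conn(t)$ and $\acy(t)$ for all terms $t$. These
\emph{constraints} say that the subgraph induced by $t$ is complete, connected or
acyclic, respectively. An edge set induces the graph formed by its edges and their
ends. A graph is connected if it has at most one component.

\subsection{Core logic}

For the rest of the paper, fix the input formula $\phi$ and put
\[
m=2d_\phi p_\phi,\qquad M=mn^2 .
\]
Call $\sigma\subseteq\N$ \emph{$h$-regular} if
$c\in\sigma\Leftrightarrow c+h\in\sigma$ for all $c\ge h$. This property is
preserved by complements and holds for every subset of $\{0,\dots,h-1\}$. All sets
occurring in $\phi$ are $m$-regular. So are the subsets of $\{0,1\}$, their
complements, and the set of odd numbers. We write $N^{\ge1}$, $N^{\ge2}$ and
$N^{\mathrm{odd}}$ with the evident meanings.

We view an edge set as a symmetric relation, and define $N^\sigma(U,F)$ for any
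relation $F\subseteq V^2$ by counting the $u\in U$ with $(u,v)\in F$. To express
cliques later, we allow three fixed \emph{tree relations} as the second argument
of an operator:
\begin{gather*}
\mathtt{child}=\{(u,v): u\text{ is a child of }v\},\qquad
\mathtt{below}=\{(u,v): v\prec u\},\\
\mathtt{gap}=\{(u,v): v\prec u\text{ and }uv\notin E\}.
\end{gather*}
Like edge sets, they relate only distinct comparable vertices.

\begin{definition}
A \emph{core formula} is a Boolean combination of atoms $|t|\in\rho$, where $t$ is
a term that may use tree relations and whose operators all have $m$-regular
superscripts. Each atom comes with a \emph{modulus} $h\in\{m,M\}$ such that $\rho$
is $h$-regular. The atom is \emph{large} if $h\neq m$.
\end{definition}

\begin{lemma}\label{lem:core}
A formula $\phi\in\NEOACK$ with $\ell$ size measurements is equivalent on $G$ to a
formula $\exists\bar X\,\xi$ of length $O(|\phi|)$. Here $\bar X$ consists of set
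variables, and $\xi$ is a Boolean combination of the constraints of $\phi$ and of
core atoms, at most $\ell$ of which are large.
\end{lemma}

\begin{proof}
Replace each subformula $\exists u\,\theta$, with $u$ a vertex or edge variable, by
$\exists X_u\,(|X_u|\in\{1\}\land\theta)$. Replace the atoms $u=u'$, $u\in X$,
$\mathtt P(u)$ and $\mathsf{inc}(u,e)$ by $X_u=X_{u'}$, $X_u\subseteq X$,
$X_u\subseteq\mathtt P$ and $X_u\subseteq N^{\ge1}(\mathtt V,X_e)$. No quantifier
is negated, so after renaming variables all quantifiers move to the front. Write
each equality as two inclusions, and $t\subseteq t'$ as $|t\setminus t'|\in\{0\}$.
The atoms created so far get modulus $m$. Finally, every term has size at most
$n^2<M$. So a size measurement can be written as $|t|\in\rho$ with
$\rho\subseteq\{0,\dots,n^2\}$, and it gets modulus $M$.
\end{proof}

We keep using $\subseteq$, $=$ and $\neq$ in core formulas as abbreviations. They
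introduce no large atoms.

\section{Exponential Sums and the Counting Polynomial}\label{sec:poly}

Fix a core formula $\psi$ of length $k$ with at most $\ell$ large atoms. Let
$\Omega$ be the set of pairs $(X,o)$, where $X$ is a variable of $\psi$ and $o$ is
a vertex or an edge, according to the kind of $X$. Thus $|\Omega|\le kn^2$, and an
assignment of the variables is a subset $A\subseteq\Omega$. For weights
$w\colon\Omega\to\N$, we want to compute
\[
\#_w\psi=\sum_{A\text{ satisfies }\psi}w(A),
\qquad\text{where }w(A)=\prod_{a\in A}w(a).
\]
We work with Laurent polynomials in $x$ and $z$ over $\mathbb Z[1/M]$. The variable
$z$ is a placeholder for a primitive $M$-th root of unity.

\subsection{The basic identity}

Let $h$ divide $M$, put $y=z^{M/h}$, and let $\Lambda_h$ be the set of the $2h$
monomials $y^j$ and $xy^j$ with $0\le j<h$. For an $h$-regular set $\sigma$ and
$0\le r<h$, put $a_r=[r+h\in\sigma]$ and $b_r=[r\in\sigma]-a_r$. Define
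\[
\alpha^h_\sigma(y^j)=\frac1h\sum_{r=0}^{h-1}a_r\,(y^j)^{-r},\qquad
\alpha^h_\sigma(xy^j)=\frac1h\sum_{r=0}^{h-1}b_r\,(xy^j)^{-r},\qquad
\cE^h_\sigma(c)=\sum_{\lambda\in\Lambda_h}\alpha^h_\sigma(\lambda)\,\lambda^c .
\]

\begin{lemma}\label{lem:identity}
Let $c\in\N$, and substitute any primitive complex $M$-th root of unity for $z$.
Then $\cE^h_\sigma(c)$ has no negative powers of $x$, and its constant term is
$[c\in\sigma]$.
\end{lemma}

\begin{proof}
Now $y$ is a primitive $h$-th root of unity, so
$\frac1h\sum_{j=0}^{h-1}y^{j(c-r)}=[h\text{ divides }c-r]$. Only $r=c\bmod h$
contributes, and
\[
\cE^h_\sigma(c)=a_r+b_r\,x^{c-r}.
\]
If $c<h$, then $c=r$ and the value is $a_r+b_r=[c\in\sigma]$. Otherwise $c>r$, and
the constant term is $a_r$, which equals $[c\in\sigma]$ by regularity.
\end{proof}

\subsection{The counting polynomial}

As in~\cite{BDJ23,BCS26}, we name the values of the operators. Working from the
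inside out, replace the $i$-th occurrence $N^{\sigma_i}(U_i,F_i)$ of an operator
in $\psi$ by a fresh vertex set variable $W_i$. Let $|t_j|\in\rho_j$ be the
resulting atoms, with moduli $h_j$. None of $U_i$, $F_i$ and $t_j$ contains an
operator.

An \emph{extended assignment} also gives values to the $W_i$, which do not affect
its weight. Since $U_i$ mentions only earlier fresh variables, each assignment has
exactly one extension with $W_i=N^{\sigma_i}(U_i,F_i)$ for all $i$. These
equations say that $c_i(v)\in\sigma_{i,v}$ for all $i$ and $v$, where
\[
c_i(v)=|\{u\in U_i:(u,v)\in F_i\}|,\qquad
\sigma_{i,v}=\begin{cases}\sigma_i&\text{if }v\in W_i,\\
\N\setminus\sigma_i&\text{otherwise.}\end{cases}
\]
Let $\tau$ range over the choices of truth values for the atoms that make $\psi$
true. Let $\rho_{j,\tau}$ be $\rho_j$ if $\tau$ makes the $j$-th atom true, and
$\N\setminus\rho_j$ otherwise. With $A$ ranging over all extended assignments, we
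get
\begin{equation}\label{eq:count}
\#_w\psi=\sum_\tau\sum_A w(A)\prod_j\bigl[\,|t_j|\in\rho_{j,\tau}\bigr]
\prod_{i,v}\bigl[c_i(v)\in\sigma_{i,v}\bigr].
\end{equation}
Replacing every bracket by its exponential sum defines the Laurent polynomial
\begin{equation}\label{eq:P}
P(x,z)=\sum_\tau\sum_A w(A)\prod_j\cE^{h_j}_{\rho_{j,\tau}}(|t_j|)
\prod_{i,v}\cE^{m}_{\sigma_{i,v}}(c_i(v)).
\end{equation}

\begin{lemma}\label{lem:extract}
Let $D=knM^2$. For every prime $q>2D+1$, we have in $\F_q$
\[
\#_w\psi=\frac1{\tr_M(0)}\sum_{\nu=-D}^{D}\tr_M(\nu)
\sum_{x,z\in\F_q^*}z^{-\nu}P(x,z).
\]
\end{lemma}

\begin{proof}
Each summand of~\eqref{eq:P} has at most $kn$ factors $\cE$. Each factor is a
linear combination of monomials $\lambda^{c-r}$ with $0\le c,r<M$, and the
exponents of these monomials lie in $[-M^2,M^2]$. So all exponents of $P$ lie in
$[-D,D]$. Let $P_\nu\in\mathbb Z[1/M]$ be the coefficient of $x^0z^\nu$ in $P$.

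Let $\zeta$ be a primitive complex $M$-th root of unity. Constant terms of
polynomials multiply, so Lemma~\ref{lem:identity} and~\eqref{eq:count} show that
$P(x,\zeta)$ has constant term $\#_w\psi$. That is,
$\#_w\psi=\sum_\nu P_\nu\zeta^\nu$. Summing over all $\zeta$ gives
\[
\tr_M(0)\cdot\#_w\psi=\sum_{\nu=-D}^{D}\tr_M(\nu)\,P_\nu .
\]
By (F2) this is an identity in $\mathbb Z[1/M]$. As $1\le\tr_M(0)\le M<q$, we may
reduce it modulo $q$ and divide by $\tr_M(0)$. The exponents of $z^{-\nu}P$ have
absolute value at most $2D<q-1$. Applying (F1) to both variables therefore gives
$P_\nu=\sum_{x,z\in\F_q^*}z^{-\nu}P(x,z)$ in $\F_q$.
\end{proof}

\subsection{Factorization}

It remains to evaluate $P$. Expand each factor $\cE$ in~\eqref{eq:P}, choosing
$\kappa_j\in\Lambda_{h_j}$ for each atom and $\lambda_{i,v}\in\Lambda_m$ for each
operator and vertex. This gives
\begin{align}
P&=\sum_{\tau}\sum_{\kappa}\Bigl(\prod_j\alpha^{h_j}_{\rho_{j,\tau}}(\kappa_j)\Bigr)
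\,\cZ_\kappa,\qquad\text{where}\label{eq:outer}\\
\cZ_\kappa&=\sum_{A}\sum_{(\lambda_{i,v})}w(A)\prod_j\kappa_j^{|t_j|}
\prod_{i,v}\alpha^m_{\sigma_{i,v}}(\lambda_{i,v})\,\lambda_{i,v}^{c_i(v)}.
\label{eq:inner}
\end{align}

\begin{lemma}\label{lem:factor}
Each $\cZ_\kappa$ is a partition function with at most $(4m)^k$ states, whose
factors are given by~\eqref{eq:fg} below.
\end{lemma}

\begin{proof}
The \emph{label} of a vertex or edge $o$ is the set of variables, original or
fresh, that contain it. Choosing $A$ means choosing a label independently for
every vertex and every edge. The label of $o$ determines which operator-free terms
contain $o$. The \emph{state} $s_v$ of a vertex $v$ consists of its label and the
tuple $(\lambda_{i,v})_i$. There are at most $2^k(2m)^k$ states.

For each vertex or edge $o$, and for each pair $u\prec v$, put
\[
\gamma_o=\prod_{X:\,o\in X}w(X,o)\prod_{j:\,o\in t_j}\kappa_j,\qquad
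\beta_{uv}=\prod_i\lambda_{i,v}^{[u\in U_i,\ (u,v)\in F_i]}\,
\lambda_{i,u}^{[v\in U_i,\ (v,u)\in F_i]},
\]
where $X$ ranges over the original variables. The value $\gamma_o$ depends only on
the label of $o$. The value $\beta_{uv}$ depends only on $s_u$, $s_v$ and, if
$uv\in E$, the label of $uv$. We have
\[
w(A)\prod_j\kappa_j^{|t_j|}=\prod_{o\in V\cup E}\gamma_o
\qquad\text{and}\qquad
\prod_{i,v}\lambda_{i,v}^{c_i(v)}=\prod_{u\prec v}\beta_{uv},
\]
the latter because each $F_i$ relates only distinct comparable vertices. Once the
states are fixed, the label of an edge $uv$ thus enters~\eqref{eq:inner} only
through $\gamma_{uv}\beta_{uv}$, and we can sum over it separately. Hence
$\cZ_\kappa$ is the partition function with
\begin{equation}\label{eq:fg}
f_v=\gamma_v\prod_i\alpha^m_{\sigma_{i,v}}(\lambda_{i,v}),\qquad
g_{uv}=\begin{cases}
\sum_{\text{labels of }uv}\gamma_{uv}\beta_{uv}&\text{if }uv\in E,\\
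\beta_{uv}&\text{otherwise,}
\end{cases}
\end{equation}
as claimed.
\end{proof}

\section{Model Checking}\label{sec:mc}

\begin{theorem}\label{thm:core}
Let $\psi$ be a core formula of length $k$ with at most $\ell$ large atoms.
\begin{enumerate}
\item[(a)] One can decide whether $\psi$ has a satisfying assignment in time
$m^{O(k\cdot\td)}n^{2\ell+O(1)}$ and space $O(\td\cdot k\log(kmn))$.
\item[(b)] Given weights $w\colon\Omega\to\{0,\dots,2^L\}$, one can compute
$\#_w\psi$ in time $m^{O(k\cdot\td)}n^{2\ell+O(1)}(L+1)^{O(1)}$ and space
polynomial in $k+m+n+L$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first compute $\#_w\psi$ modulo a prime $q>2D+1$, given the weights modulo $q$.
Note that $k,n,M<q$. By Lemma~\ref{lem:extract} and (F2), it suffices to make at
most $q^3$ evaluations of $P$ at points of $(\F_q^*)^2$, one after another.

For one evaluation, run through the at most $2^k(2m)^kn^{2\ell}$ pairs
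$(\tau,\kappa)$ in~\eqref{eq:outer}, and compute $\cZ_\kappa$ by
Lemmas~\ref{lem:factor} and~\ref{lem:branch}. A pair $(\tau,\kappa)$ or a state
takes $O(k\log q)$ bits, with monomials stored by their exponents. Each value
$\alpha$, $f_v$ or $g_{uv}$ is computed from its definition when needed, in time
$2^kq^{O(1)}$ and space $O(k\log q)$. So $\#_w\psi\bmod q$ costs time
$m^{O(k\cdot\td)}n^{2\ell}q^{O(1)}$ and space $O(\td\cdot k\log q)$.

Put $B=(L+1)(2D+1)$. Since $|\Omega|\le D$, we have
$0\le\#_w\psi\le2^{(L+1)|\Omega|}\le2^B$. By (F3), the residues modulo the primes in
$(B,CB]$ determine $\#_w\psi$. We find these primes by trial division, and each is
at most $(L+1)(kmn)^{O(1)}$. For~(b), store the residues and apply the Chinese
remainder theorem. For~(a), take $w\equiv1$ and $L=0$, try the primes one at a
time, and accept if some residue is nonzero.
\end{proof}

\section{Extensions of the Logic}\label{sec:ext}

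From now on we use Theorem~\ref{thm:core} only as a black box.

\subsection{Clique constraints}\label{sec:clique}

As observed in~\cite{BCS26}, a set fails to be a clique exactly when it contains
two incomparable vertices or two comparable nonadjacent ones. The tree relations
express both events.

\begin{lemma}\label{lem:clique}
The constraint $\clique(t)$ is equivalent to the core formula
\[
N^{\ge2}\bigl(t\cup N^{\ge1}(t,\mathtt{below}),\ \mathtt{child}\bigr)=\emptyset
\quad\land\quad t\cap N^{\ge1}(t,\mathtt{gap})=\emptyset .
\]
\end{lemma}

\begin{proof}
The set $t\cup N^{\ge1}(t,\mathtt{below})$ consists of the vertices whose subtree
meets $t$. Some vertex has two children in this set if and only if $t$ contains two
incomparable vertices (consider their lowest common ancestor). So the first
conjunct says that the vertices of $t$ are pairwise comparable, as they are in any
clique. The second says that any two distinct comparable vertices of $t$ are
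adjacent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Lemmas~\ref{lem:core} and~\ref{lem:clique} turn $\phi$ into $\exists\bar X\,\psi$,
where $\psi$ is a core formula of length $k=O(|\phi|)$ with at most $\ell$ large
atoms. The rewriting takes polynomial time and $O(k\log k)$ bits, if colors,
integers and sets $\sigma$ are referred to by their positions among the symbols of
$\phi$. Apply Theorem~\ref{thm:core}(a), and note that $m\le(d_\phi p_\phi)^2$.
\end{proof}

For a quantifier-free $\NEOK$ formula with free set variables, the rewriting adds
no variables and preserves the satisfying assignments. So
Theorem~\ref{thm:core}(b) with $w\equiv1$ counts them, in the same time and in
polynomial space.

\subsection{Connectivity and acyclicity constraints}

Both properties say that a certain vector space over $\F_2$ is trivial, that is,
has odd size. For connectivity this is the idea of Cut\&Count~\cite{CNPPRW22}. For
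acyclicity we use the cycle space, which the logic can define because it counts
modulo~$2$. Negated constraints have direct witnesses, as in~\cite{BCS26}.

Put $(U,F)=(t,\mathtt E)$ for a vertex term $t$, and
$(U,F)=(N^{\ge1}(\mathtt V,t),t)$ for an edge term $t$. In both cases the graph $H$
induced by $t$ has vertex set $U$, and its edges are those of $F$ with both ends in
$U$. For a vertex set variable $X$ and an edge set variable $Y$, define
\begin{align*}
\mathsf{closed}(X)&:=\ X\subseteq U\ \land\ U\cap N^{\ge1}(X,F)\subseteq X,\\
\mathsf{even}(Y)&:=\ Y\subseteq F\ \land\ N^{\ge1}(\mathtt V,Y)\subseteq U\ \land\
N^{\mathrm{odd}}(\mathtt V,Y)=\emptyset .
\end{align*}
To each literal $\chi$ below we attach a core formula $\theta_\chi$ without large
atoms. It uses fresh set variables $R$ and $Z$ of the appropriate kind.
\[
\begin{array}{l|l}
\chi&\theta_\chi\\\hline
\conn(t)&|R|\in\{0,1\}\ \land\ \mathsf{closed}(Z)\ \land\ Z\cap R=\emptyset\\
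\neg\conn(t)&\mathsf{closed}(R)\ \land\ R\ne\emptyset\ \land\ R\ne U\\
\acy(t)&\mathsf{even}(Z)\\
\neg\acy(t)&\mathsf{even}(R)\ \land\ R\ne\emptyset
\end{array}
\]
If $R$ or $Z$ is absent from a row, we regard it as having a single possible value.

\begin{lemma}\label{lem:parity}
Fix values for the variables of $t$. Then $\chi$ holds if and only if, for some
$R$, the number of $Z$ satisfying $\theta_\chi$ is odd.
\end{lemma}

\begin{proof}
The closed sets are the unions of components of $H$, which settles the second row.
If $j$ components are disjoint from $R$, then $2^j$ closed sets are disjoint from
$R$. This number is odd exactly when $R$ meets every component, and a set with at
most one vertex can do so exactly when $H$ is connected. This settles the first
row.

The even sets are the edge sets of $H$ in which all degrees are even. Every cycle
is even and every nonempty even set contains a cycle, which settles the fourth row.
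The even sets form a vector space over $\F_2$ under symmetric difference. So their
number is odd exactly when $\emptyset$ is the only one, which settles the third
row.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ACK}]
By Lemmas~\ref{lem:core} and~\ref{lem:clique}, we may replace $\phi$ by
$\exists\bar X\,\xi$, where $\xi$ is a Boolean combination of core atoms and of
connectivity and acyclicity constraints. Run through the $2^{O(|\phi|)}$ choices of
truth values for these constraints. For each choice, substitute the values into
$\xi$, and conjoin $\theta_\chi$ for every literal $\chi$ declared true, using
separate variables $R$ and $Z$ each time. The result is a core formula
$\psi(\bar X,\bar R,\bar Z)$ of length $O(|\phi|)$ with at most $\ell$ large atoms.

Call an assignment of $(\bar X,\bar R)$ \emph{odd} if an odd number of values of
$\bar Z$ complete it to a satisfying assignment of $\psi$. This number is zero if
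the substituted $\xi$ fails. Otherwise it is the product of the corresponding
numbers for the formulas $\theta_\chi$, and a product is odd exactly when all its
factors are. By Lemma~\ref{lem:parity}, $G\models\phi$ if and only if one of the
formulas $\psi$ has an odd assignment.

We test each $\psi$ as follows. Let $\Omega$ be as in Section~\ref{sec:poly}, and
draw $\pi\colon\Omega\to\{1,\dots,2|\Omega|\}$ uniformly at random. Put
$K=2^{|\Omega|+1}$. Set $w(a)=K^{\pi(a)}$ if the variable of $a$ belongs to $\bar X$
or $\bar R$, and $w(a)=1$ otherwise. Then
\[
\#_w\psi=\sum_{s\ge0}n_sK^s,
\]
where $n_s$ counts the satisfying assignments whose restriction to
$(\bar X,\bar R)$ has total $\pi$-weight $s$. Since $n_s\le2^{|\Omega|}<K$, the
$n_s$ are the digits of $\#_w\psi$ in base $K$. Compute $\#_w\psi$ by
Theorem~\ref{thm:core}(b), and accept if some digit is odd. Reject if no $\psi$ leads
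to acceptance. The weights have $O(|\Omega|^2)=O(|\phi|^2n^4)$ bits, so the time and
space are as claimed.

Modulo $2$, the digit $n_s$ equals the number of odd assignments of weight $s$. If
there is no odd assignment, every digit is even. If there is one, then by (F4), with
probability at least $1/2$, exactly one odd assignment has the minimum weight $s$,
and then $n_s$ is odd.
\end{proof}

\section{Conclusions}\label{sec:concl}

The proof uses one property of the logic: each test asks whether a sum of local
contributions lies in an ultimately periodic set. Lemma~\ref{lem:identity} replaces
such a test by a few exponentials, and the exponential of a sum is a product. This
is what makes the subtrees independent.

Randomness enters only through the Isolation Lemma. We do not settle the question
of~\cite{BCS26} whether Theorem~\ref{thm:ACK} can be derandomized, or whether its
space bound can be lowered to that of Theorem~\ref{thm:K}.

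\end{document}
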